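\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{open}{Open Problem}
\newtheorem*{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\K}{\mathcal{K}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\NC}{\mathrm{NC}}
\newcommand{\FPT}{\mathsf{FPT}}
\newcommand{\AW}{\mathsf{AW}[*]}

\title{Non-crossing subtrees of a tree:\\ a proof of Chaplick's conjecture and a width dichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A family of connected vertex sets of a host graph is non-crossing if the difference of any two members is connected. Chaplick (Discrete Math.~2023) conjectured that the intersection graphs of non-crossing subtrees of a tree are the chordal graphs that avoid a finite set of induced subgraphs. We prove the conjecture and determine the set: it consists of three graphs, on six, six and seven vertices. The proof yields an $O(n(n+m))$-time recognition algorithm. Bonomo-Braberman, Brettell, K\"ohler, Munaro and Paulusma compared each member of a non-crossing family with a fixed member in order to bound the twin-width of non-crossing $H$-graphs in terms of the size of~$H$. Building on their work, we show that the size of the host can be replaced by its treewidth, and that this is the exact limit: the non-crossing graphs over a class of hosts have bounded twin-width if and only if they have bounded mim-width, if and only if the hosts have bounded treewidth. In particular, on Chaplick's class FO Model Checking is in $\FPT$ and {\sc Dominating Set} is polynomial-time solvable, with no representation given.
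\end{abstract}

\section{Introduction}\label{s-intro}

Chordal graphs are the intersection graphs of subtrees of a tree~\cite{Gavril}, and interval graphs arise when the tree is a path. If no interval is allowed to cut another one into two pieces, then we obtain the proper interval graphs. These are described, among the chordal graphs, by three forbidden induced subgraphs, and they admit algorithms that interval graphs do not. We study the same restriction for subtrees of an arbitrary tree, and then for more general hosts. We begin with the definitions and with what is known.

\medskip
\noindent
{\bf Our Framework.}
We call a set of vertices \emph{connected} if it is empty or induces a connected subgraph.

\begin{definition}
A \emph{non-crossing representation} of a graph $G$ on a \emph{host} graph $H$ assigns to each $u\in V(G)$ a non-empty connected set $S_u\subseteq V(H)$ such that, for all distinct $u,v\in V(G)$, the set $S_u\setminus S_v$ is connected, and $uv\in E(G)$ if and only if $S_u\cap S_v\neq\varnothing$. For a class $\HH$ of graphs, $\NC(\HH)$ is the class of graphs with a non-crossing representation on some host in~$\HH$.
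\end{definition}

\noindent
Every class $\NC(\HH)$ is hereditary. If $\HH$ consists of the subdivisions of one multigraph $H$, then $\NC(\HH)$ is the class of \emph{non-crossing $H$-graphs}, a subclass of the $H$-graphs of B\'{\i}r\'o, Hujter and Tuza~\cite{BHT}. If $\HH$ is the class of all trees, then the members of $\NC(\HH)$ are the \emph{NC-tree-tree graphs}.

These classes go back to Chaplick~\cite{Chaplick}. He proved that the intersection graphs of non-crossing \emph{paths} in a tree are exactly the claw-free chordal graphs, and he gave efficient algorithms for recognition, domination and Hamiltonicity on them. For arbitrary subtrees his approach through clique trees is no longer available: the claw is an NC-tree-tree graph, but it has no non-crossing representation on any of its clique trees. He concluded with the following conjecture, first stated in 2019.

\begin{conjecture}[Chaplick~\cite{Chaplick}]
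There is a finite set $\mathcal F$ of graphs such that the NC-tree-tree graphs are exactly the chordal graphs with no induced subgraph in $\mathcal F$.
\end{conjecture}

\noindent
The closest later work is by Bonomo-Braberman, Brettell, K\"ohler, Munaro and Paulusma~\cite{BBKMP}. They observed that the $4$-fan, which is chordal, is not an NC-tree-tree graph. One of their main theorems bounds the proper mixed-thinness, and hence the twin-width, of non-crossing $H$-graphs by a function of the number $\Vert H\Vert$ of edges of $H$. This gives no bound for the class of NC-tree-tree graphs, as the tree is not fixed. We are not aware of an earlier characterization of this class, or of a polynomial-time algorithm that recognizes it.

Non-crossing families are also called \emph{non-piercing}. Under that name, Raman and Singh~\cite{RS} constructed sparse supports for them on hosts of bounded treewidth. Their work and~\cite{BBKMP} suggest a second question.

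\medskip
\noindent
{\it For which classes $\HH$ of hosts does $\NC(\HH)$ have bounded width?}

\medskip
\noindent
{\bf Our Results.}
Let $F_1$ be the $4$-fan, that is, the path $P_5$ together with a universal vertex. Let $F_2$ be obtained by adding a universal vertex to the disjoint union of $P_4$ and an isolated vertex. Let $F_3$ consist of a clique $\{q_1,q_2,q_3,q_4\}$ and three further vertices $r_1,r_2,r_3$, where $N(r_i)=\{q_i,q_{i+1}\}$. See Figure~\ref{f-forbidden}. Our main result, proved in Section~\ref{s-conj}, settles the conjecture.

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=0.75,v/.style={circle,fill,inner sep=1.6pt}]
\begin{scope}
\node[v,label=below:{$z$}] (z) at (2,0) {};
\foreach \i in {1,...,5} {\node[v,label=above:{$p_\i$}] (p\i) at (\i-1,1.6) {}; \draw (z)--(p\i);}
\draw (p1)--(p2)--(p3)--(p4)--(p5);
\node at (2,-1.3) {$F_1$};
\end{scope}
\begin{scope}[xshift=6cm]
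\node[v,label=below:{$z$}] (z) at (2,0) {};
\foreach \i in {1,...,5} {\node[v,label=above:{$p_\i$}] (p\i) at (\i-1,1.6) {}; \draw (z)--(p\i);}
\draw (p2)--(p3)--(p4)--(p5);
\node at (2,-1.3) {$F_2$};
\end{scope}
\begin{scope}[xshift=12.5cm]
\node[v,label=below:{$q_1$}] (q1) at (1.2,0) {};
\node[v,label=left:{$q_2$}] (q2) at (1.2,1.5) {};
\node[v,label=right:{$q_3$}] (q3) at (2.8,1.5) {};
\node[v,label=below:{$q_4$}] (q4) at (2.8,0) {};
\node[v,label=left:{$r_1$}] (r1) at (0.1,0.6) {};
\node[v,label=above:{$r_2$}] (r2) at (2,2.3) {};
\node[v,label=right:{$r_3$}] (r3) at (3.9,0.6) {};
\draw (q1)--(q2)--(q3)--(q4)--(q1)--(q3) (q2)--(q4);
\draw (q1)--(r1)--(q2)--(r2)--(q3)--(r3)--(q4);
\node at (2,-1.3) {$F_3$};
\end{scope}
\end{tikzpicture}
\caption{The three minimal chordal graphs that are not NC-tree-tree graphs.}\label{f-forbidden}
\end{figure}

\begin{theorem}\label{t-main}
A graph is an NC-tree-tree graph if and only if it is chordal and has no induced $F_1$, $F_2$ or $F_3$.
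\end{theorem}

\noindent
None of the three graphs is an induced subgraph of another, so the list cannot be shortened. Each of them contains an induced claw and an induced gem ($P_4$ with a universal vertex). Hence the class contains not only the claw-free chordal graphs but also the gem-free chordal graphs, which are the ptolemaic graphs~\cite{Howorka}. The proof constructs a representation, and it does so efficiently.

\begin{theorem}\label{t-rec}
Given a graph $G$ with $n$ vertices and $m$ edges, one can in $O(n(n+m))$ time either find a non-crossing representation of $G$ on a tree or conclude that none exists.
\end{theorem}

\noindent
The construction behind both theorems resembles an argument in~\cite[Section~4]{BBKMP}. There, the sets of a representation are sorted by their \emph{profile}, which records how they meet the vertices and edges of $H$, and one set of each profile is fixed as an \emph{ambassador}. Any other set of that profile exceeds the ambassador inside a single subdivided edge, because the excess is connected. In our setting no host is given, and every vertex $v$ plays a role similar to that of an ambassador. The requirement that each vertex exceeds $v$ in a single place divides the maximal cliques avoiding $v$ into \emph{branches}. If no $F_i$ is present, then the branches at all vertices fit together into one tree.

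Next we answer the second question. In Sections~\ref{s-tww} and~\ref{s-mim} we take profiles with respect to a small separator of the host, rather than the whole of $H$.

\begin{theorem}\label{t-tww}
There is a computable function $f$ such that every graph with a non-crossing representation on a host of treewidth at most $w$ has twin-width at most $f(w)$. Given a representation of size $N$, an $f(w)$-contraction sequence can be found in time $f(w)\cdot N^{O(1)}$.
\end{theorem}

\begin{theorem}\label{t-mim}
Every graph with a non-crossing representation on a host of treewidth at most $w$ has mim-width at most $3\cdot 2^{w+1}$. A branch decomposition of at most this width can be found in polynomial time from the representation and a tree decomposition of the host of width at most $w$.
\end{theorem}

\noindent
Subdivisions of a multigraph $H$ have treewidth at most $\max\{2,\mathrm{tw}(H)\}$. So for non-crossing $H$-graphs, treewidth takes the place of $\Vert H\Vert$ in the twin-width bound of~\cite{BBKMP} and in the mim-width bound of Fomin, Golovach and Raymond~\cite{FGR}; the latter holds for all $H$-graphs. In Section~\ref{s-dich} we show that one cannot go further. Table~\ref{tab} gives a summary.

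\begin{theorem}\label{t-dich}
For a class $\HH$ of graphs, the following are equivalent: $\HH$ has bounded treewidth; $\NC(\HH)$ has bounded twin-width; $\NC(\HH)$ has bounded mim-width; $\NC(\HH)$ is monadically dependent.
\end{theorem}

\begin{table}[t]
\centering
\begin{tabular}{|llll|}
\hline
Hosts $\HH$ & Twin-width & Mim-width & Reference\\
\hline\hline
subdivisions of $H$ & $2^{O(\Vert H\Vert)}$ & $\le\max\{1,2\Vert H\Vert\}$ & \cite{BBKMP}, \cite{FGR}\\
trees & $O(1)$ & $\le 12$ & Theorems~\ref{t-tww} and~\ref{t-mim}\\
treewidth at most $w$ & $\le f(w)$ & $\le 3\cdot2^{w+1}$ & Theorems~\ref{t-tww} and~\ref{t-mim}\\
unbounded treewidth & unbounded & unbounded & Theorem~\ref{t-dich}\\
\hline
\end{tabular}
\caption{The width of $\NC(\HH)$.}\label{tab}
\end{table}

\noindent
Given a $d$-contraction sequence, FO Model Checking is in $\FPT$ when parameterized by $d$ and the formula size~\cite{TWI}. Given a branch decomposition of mim-width $d$, {\sc Dominating Set} and its independent, total and connected variants can be solved in time $n^{O(d)}$~\cite{BV,BTV,BK}. As trees have treewidth at most~$1$, Theorems~\ref{t-rec},~\ref{t-tww} and~\ref{t-mim} give the following.

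\begin{corollary}
On NC-tree-tree graphs, FO Model Checking is in $\FPT$ when parameterized by the formula size, and {\sc Dominating Set} and its independent, total and connected variants are polynomial-time solvable. No representation is needed as part of the input.
\end{corollary}

\noindent
The same conclusions hold for hosts of any fixed treewidth if a representation is given. In contrast, {\sc Dominating Set} is $\mathsf{NP}$-complete on chordal graphs~\cite{BJ}. Moreover, if $\HH$ has unbounded treewidth, then FO Model Checking is $\AW$-hard on $\NC(\HH)$, by Theorem~\ref{t-dich} and the hardness result of~\cite{DMT24} for hereditary classes that are not monadically dependent. We refer to~\cite{DMT26} for recent work on model checking for monadically dependent classes in general, which we do not use.

\section{Preliminaries}\label{s-pre}

\textbf{Graphs and cliques.}
Graphs are finite and simple. For a vertex set $U$, we write $N(U)$ for the set of vertices outside $U$ with a neighbour in $U$. A connected set that avoids $N(U)$ is either contained in $U$ or disjoint from it. A \emph{hole} is an induced cycle of length at least~$4$, and a graph is \emph{chordal} if it has no hole. Pairwise intersecting subtrees of a tree have a common node; this is the \emph{Helly property}.

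For a graph $G$, let $\K$ be the set of its maximal cliques, and let $\K_v$ be the set of those that contain the vertex $v$. The \emph{clique graph} of $G$ has vertex set $\K$, and two cliques are adjacent in it if they intersect. It is connected if $G$ is. In linear time one can test whether $G$ is chordal and, if so, list $\K$; in that case $|\K|\le n$ and the cliques have total size $O(n+m)$~\cite{RTL}.

\medskip
\noindent
\textbf{Width parameters.}
A \emph{tree decomposition} $(D,\beta)$ of $H$ is a tree $D$ with a \emph{bag} $\beta(s)\subseteq V(H)$ for each node $s$, such that every edge of $H$ lies in a bag and the nodes whose bags contain any given vertex form a non-empty subtree. Its \emph{width} is the largest bag size minus one, and the \emph{treewidth} of $H$ is the least possible width. An optimal decomposition can be computed in $\FPT$ time~\cite{Bodlaender}.

A \emph{branch decomposition} of $G$ is a tree of maximum degree at most~$3$ whose leaves are the vertices of $G$. Each edge of this tree splits $V(G)$ into two sets $A$ and $B$. The \emph{mim-width} of the decomposition is the largest size of an induced matching in any of the resulting bipartite graphs $G[A,B]$, and the mim-width of $G$ is the minimum over all its branch decompositions~\cite{Vatshelle}.

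A \emph{$d$-contraction sequence} of $G$ merges the singletons of $V(G)$ into one part, two parts at a time, so that at all times each part is complete or anticomplete to all but at most $d$ of the other parts. The \emph{twin-width} of $G$ is the least $d$ for which such a sequence exists~\cite{TWI}. A \emph{$k$-division} of a matrix partitions its rows into $k$ intervals and its columns into $k$ intervals, called \emph{parts}. A row part and a column part determine a \emph{zone}. The division is a \emph{rank-$k$ division} if each zone has at least $k$ distinct rows or at least $k$ distinct columns.

\begin{theorem}[Bonnet et al.~\cite{TWIV}]\label{t-grid}
There is a computable function $g$ such that, given an $n$-vertex graph and a vertex order for which its adjacency matrix has no rank-$k$ division, a $g(k)$-contraction sequence can be found in time $g(k)\cdot n^{O(1)}$.
\end{theorem}

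\noindent
The next statement is a special case of the preservation of bounded twin-width under first-order transductions~\cite[Theorem~8.1]{TWI}, in the effective form recorded in~\cite{GKM}.

\begin{theorem}[Bonnet et al.~\cite{TWI}]\label{t-trans}
There is a computable function $g$ with the following property. Let $I$ be a graph, let $X\subseteq V(I)$, and let $G$ be the graph on $X$ in which two vertices are adjacent if they have a common neighbour in $I$. From a $d$-contraction sequence of $I$ one can find a $g(d)$-contraction sequence of $G$ in time $g(d)\cdot|V(I)|^{O(1)}$.
\end{theorem}

\noindent
A class is \emph{monadically dependent} if no first-order transduction produces all graphs from it. Classes of bounded twin-width are monadically dependent~\cite{TWI}. A \emph{transversal pair of order $k$} consists of distinct vertices $a_i$, $b_{i,j}$, $c_j$ for $1\le i,j\le k$, such that $a_i$ is adjacent to $b_{i',j'}$ exactly when $i\le i'$, and $c_j$ is adjacent to $b_{i',j'}$ exactly when $j\le j'$. Other adjacencies are arbitrary.

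\begin{lemma}[\cite{TWVIII}, in the form given in~\cite{GKM}]\label{l-trans}
A class whose graphs contain transversal pairs of every order is not monadically dependent.
\end{lemma}

\section{The Proofs of Theorems~\ref{t-main} and~\ref{t-rec}}\label{s-conj}

We link the forbidden graphs to the representations through the following configuration.

\begin{definition}
For $k\ge1$, a \emph{detour of length $k$} in a graph $G$ is a tuple $(v,v';A_0,\dots,A_{k+1})$, where $vv'\in E(G)$ and $A_0,\dots,A_{k+1}$ are maximal cliques such that consecutive ones intersect, $v\in A_i$ exactly when $i=0$, and $v'\in A_i$ exactly when $i=k+1$.
\end{definition}

\noindent
Reversing the sequence and exchanging $v$ and $v'$ gives a detour again. We first deal with necessity.

\begin{lemma}\label{l-nec}
None of $F_1$, $F_2$, $F_3$ is an NC-tree-tree graph.
\end{lemma}

\begin{proof}
With the labels of Figure~\ref{f-forbidden}, both $F_1$ and $F_2$ have a detour of length~$1$ with $v=p_3$, $v'=p_4$, $A_0=\{z,p_2,p_3\}$ and $A_2=\{z,p_4,p_5\}$, where $A_1$ is the maximal clique containing $p_1$. In $F_3$ we may take $v=q_1$, $v'=q_4$ and $A_{i-1}=\{q_i,r_i,q_{i+1}\}$ for $i=1,2,3$.

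Suppose that a graph with a detour $(v,v';A_0,A_1,A_2)$ has a non-crossing representation on a tree. By the Helly property there is a node $x_i$ that belongs to $S_u$ for all $u\in A_i$. As $A_i$ is maximal, $x_i$ belongs to no other set. Choose $u\in A_0\cap A_1$ and $u'\in A_1\cap A_2$. Then
\[
x_0,x_1\in S_u\setminus S_{v'},\qquad x_1,x_2\in S_{u'}\setminus S_v,\qquad x_0,x_2\in S_v\cup S_{v'}.
\]
These three sets are connected, so each contains the tree path between its two listed nodes. The three paths have a common node. This node is in neither $S_{v'}$ nor $S_v$, yet it is in their union, a contradiction.
\end{proof}

\noindent
The next two lemmas show that in a chordal graph every detour leads to some $F_i$. The first of them is the reason why the list is finite.

\begin{lemma}\label{l-short}
If a chordal graph has a detour, then it has a detour of length~$1$.
\end{lemma}

\begin{proof}
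Let $(v,v';A_0,\dots,A_{k+1})$ be a detour of minimum length, taken over all edges $vv'$, and suppose that $k\ge2$. Then
\begin{equation}\label{e-disj}
A_i\cap A_j=\varnothing\quad\text{whenever } j\ge i+2 \text{ and } (i,j)\neq(0,k+1),
\end{equation}
since otherwise we could omit the cliques between $A_i$ and $A_j$. For $0\le i\le k$ choose $u_i\in A_i\cap A_{i+1}$. Each $u_i$ lies in one of $A_1,\dots,A_k$, so it differs from $v$ and $v'$. Note that $u_0$ is adjacent to $v$, and $u_k$ is adjacent to $v'$.

Let $2\le i\le k$. By~\eqref{e-disj}, the vertex $u_i$ lies in none of $A_0,\dots,A_{i-1}$. If $u_i$ were adjacent to $v$, then $(v,u_i;A_0,\dots,A_i)$ would be a detour of length $i-1<k$. So $u_i$ is not adjacent to $v$. By symmetry, $u_i$ is not adjacent to $v'$ for $0\le i\le k-2$. In particular, $u_0$ is not adjacent to $v'$.

Suppose that $u_1$ is adjacent to $v$. Extend the clique $\{v,u_0,u_1\}$ to a maximal clique $B$. As $u_0\in B$, we have $v'\notin B$. Hence $(v,v';B,A_2,\dots,A_{k+1})$ is a detour of length $k-1$, a contradiction. So $u_1$ is not adjacent to $v$, and by symmetry $u_{k-1}$ is not adjacent to $v'$.

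Thus, in the connected set $\{u_0,\dots,u_k\}$, the only neighbour of $v$ is $u_0$, the only neighbour of $v'$ is $u_k$, and $u_0\ne u_k$. A shortest path from $u_0$ to $u_k$ in this set forms a hole with $v$ and $v'$, a contradiction.
\end{proof}

\begin{lemma}\label{l-find}
If a chordal graph has a detour of length~$1$, then it has an induced $F_1$, $F_2$ or $F_3$.
\end{lemma}

\begin{proof}
Let $(v,v';A_0,A_1,A_2)$ be the detour. Put $L=N(v)\setminus N[v']$ and $R=N(v')\setminus N[v]$, and let $O$ be the set of vertices outside $N[v]\cup N[v']$. As there is no hole of length $4$ or $5$,
\begin{equation}\label{e-LR}
\text{$L$ is anticomplete to $R$, and no vertex of $O$ has neighbours in both $L$ and $R$.}
\end{equation}
A maximal clique that avoids a vertex contains a non-neighbour of that vertex. So we can choose $b\in A_0\cap L$ and $c\in A_2\cap R$. For the same reason, $A_1$ meets both $R\cup O$ and $L\cup O$. By~\eqref{e-LR} it cannot meet both $L$ and $R$, so we can choose $a\in A_1\cap O$. Finally, choose $u\in A_0\cap A_1$ and $u'\in A_1\cap A_2$, where possibly $u=u'$. Then $u\in N(v)\setminus\{v'\}$ and $u'\in N(v')\setminus\{v\}$, and $a$ is adjacent to both $u$ and $u'$.

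\medskip
\noindent
\textbf{Case 1.} $u\in L$ or $u'\in R$.

By symmetry, let $u\in L$. By~\eqref{e-LR}, the vertices $a,u,v,v',c$ form an induced path. The vertex $u'$ is adjacent to $v'$, so it differs from $u$, and hence it is adjacent to $u$. By~\eqref{e-LR} we get $u'\notin R$. So $u'$ is adjacent to $v$, and $u'\neq c$. As $u',c\in A_2$, the vertex $u'$ is adjacent to the whole path. This gives an induced $F_1$.

\medskip
\noindent
\textbf{Case 2.} Both $u$ and $u'$ are adjacent to both $v$ and $v'$.

Now $u,u'\notin\{b,c\}$, so $ub$ and $u'c$ are edges. By~\eqref{e-LR}, the vertices $b,v,v',c$ form an induced path, and $a$ is adjacent to at most one of $b$ and $c$. Hence $\{a,b,v,v',c\}$ induces either $P_5$ or the disjoint union of $P_4$ and an isolated vertex. If $uc$ or $u'b$ is an edge, then $u$ or $u'$ is adjacent to all five vertices, and we obtain an induced $F_1$ or $F_2$.

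So assume that neither $uc$ nor $u'b$ is an edge. Then $u\neq u'$, and $\{v,u,u',v'\}$ is a clique. If $ab$ were an edge, then $a,b,v,u'$ would form a hole. If $ac$ were an edge, then $a,c,v',u$ would form a hole. Hence we obtain an induced $F_3$, with $(q_1,q_2,q_3,q_4)=(v,u,u',v')$ and $(r_1,r_2,r_3)=(b,a,c)$.
\end{proof}

\noindent
We now turn to the construction of the host. Let $G$ be a connected graph and let $v\in V(G)$. A \emph{branch at $v$} is the vertex set of a component of the graph obtained from the clique graph by deleting $\K_v$. We need two facts.

\begin{description}
\item[(B1)] For each vertex $u$, the set $\K_u\setminus\K_v$ is empty or lies in a single branch at $v$.
\item[(B2)] For each branch $P$ at $v$, the set $\K\setminus P$ is connected in the clique graph.
\end{description}

\noindent
Fact (B1) holds because the cliques of $\K_u$ pairwise intersect. Fact (B2) holds because $\K_v$ is connected in the clique graph and every branch at $v$ has a neighbour in $\K_v$.

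Two sets $P,Q\subseteq\K$ are \emph{compatible} if they are disjoint, or one contains the other, or $P\cup Q=\K$. Replacing a set by its complement in $\K$ does not affect compatibility.

\begin{lemma}\label{l-comp}
Let $G$ be a connected graph with no detour. For all $v,v'\in V(G)$, every branch $P$ at $v$ is compatible with every branch $Q$ at $v'$.
\end{lemma}

\begin{proof}
If $P$ avoids $\K_{v'}$, then $P$ lies in a single branch at $v'$, so $P\subseteq Q$ or $P\cap Q=\varnothing$. We may therefore assume that $P$ meets $\K_{v'}$ and, by symmetry, that $Q$ meets $\K_v$. In particular, $v\ne v'$.

Suppose that $v$ and $v'$ are non-adjacent. Then $\K_v$ and $\K_{v'}$ are disjoint, so (B1) gives $\K_{v'}\subseteq P$ and $\K_v\subseteq Q$. The set $\K\setminus P$ is connected by (B2), avoids $\K_{v'}$, and contains $\K_v$. Hence it is contained in $Q$, that is, $P\cup Q=\K$.

Suppose that $v$ and $v'$ are adjacent and that there is a clique $A\in P\cap Q$. It contains neither $v$ nor $v'$. In the clique graph, take a shortest path inside $Q$ from $A$ to a clique containing $v$, and a shortest path inside $P$ from $A$ to a clique containing $v'$. No clique on the first path contains $v'$, and no clique on the second contains $v$. So the reverse of the first path, followed by the second, is a detour. This contradiction shows that $P\cap Q=\varnothing$.
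\end{proof}

\noindent
The first step of the next proof is the standard passage from pairwise compatible splits to a tree, due to Buneman~\cite{Buneman}.

\begin{lemma}\label{l-tree}
Let $G$ be a connected graph in which any two branches, at the same or at different vertices, are compatible. Then $G$ is an NC-tree-tree graph.
\end{lemma}

\begin{proof}
Fix a clique $K_0\in\K$. For each branch $P$, let $P^*$ be whichever of $P$ and $\K\setminus P$ avoids $K_0$. This is a non-empty proper subset of $\K$. The sets $P^*$ are pairwise compatible and no two of them cover $\K$, so any two are disjoint or nested. Add $\K$ and all singletons to this family, and discard repetitions. Let $T$ be the tree whose nodes are the resulting sets, in which each set other than $\K$ is joined to the smallest set that properly contains it. We identify each clique $K$ with the leaf $\{K\}$. For each branch $P$, the edge $e_P$ from $P^*$ to its parent separates the leaves in $P$ from the leaves in $\K\setminus P$.

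Let $S_u$ be the node set of the smallest subtree of $T$ that contains $\K_u$. Consider distinct vertices $u$ and $v$.

If they are non-adjacent, then by (B1) the set $\K_u$ lies in a branch $P$ at $v$. The edge $e_P$ separates $\K_u$ from $\K_v$, and hence $S_u$ from $S_v$. So these sets are disjoint, and $S_u\setminus S_v=S_u$ is connected.

If they are adjacent, then $S_u$ and $S_v$ share a leaf. Assume that $S_u\setminus S_v\neq\varnothing$. In each component of $S_u\setminus S_v$, a node farthest from $S_v$ is a leaf of the subtree $S_u$, so it belongs to $\K_u\setminus\K_v$. By (B1), all these leaves lie in one branch $P$ at $v$. The path between any two of them lies in $S_u$ and does not use $e_P$, whereas $S_v$ lies on the other side of $e_P$. Hence the path lies in $S_u\setminus S_v$, and this set is connected.
\end{proof}

\noindent
We can now prove both theorems.

\begin{proof}[Proof of Theorem~\ref{t-main}]
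NC-tree-tree graphs are chordal~\cite{Gavril} and form a hereditary class, so Lemma~\ref{l-nec} gives necessity. Conversely, let $G$ be chordal with no induced $F_1$, $F_2$ or $F_3$. By Lemmas~\ref{l-short} and~\ref{l-find}, it has no detour. By Lemmas~\ref{l-comp} and~\ref{l-tree}, each component of $G$ has a non-crossing representation on a tree. Adding edges to join these trees into one tree gives a representation of $G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-rec}]
We may assume that $G$ is connected and chordal and that $\K$ has been listed. By the previous proof and Lemma~\ref{l-tree}, $G$ is an NC-tree-tree graph if and only if its branches are pairwise compatible. This holds if and only if the sets $P^*$ are pairwise disjoint or nested.

For each $v$, one search in the vertex--clique incidence graph, with $\K_v$ deleted, finds the branches at $v$ in $O(n+m)$ time. At most one of them contains $K_0$, so their sets $P^*$ have total size at most $2n$. Process all sets $P^*$ in order of non-increasing size, starting from the set $\K$, and record for each clique the last processed set that contains it. The family has the required property if and only if, whenever a set is processed, all its cliques have the same record. That record is then a copy of the set or its parent in $T$. This takes $O(n^2)$ time. As $T$ has $O(n)$ nodes, each $S_u$ can be found in $O(n)$ time.
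\end{proof}

\section{The Proof of Theorem~\ref{t-tww}}\label{s-tww}

We combine two ingredients of~\cite{BBKMP}: profiles, and the lexicographic order of the sets that is used in Section~3 of that paper for $H$-graphs with $H$ a forest.

Fix a non-crossing representation of $G$ on $H$ and a rooted tree decomposition $(D,\beta)$ of $H$ of width at most $w$. The \emph{top} of a vertex of $H$ is the node closest to the root whose bag contains it. By inserting nodes, we may assume that each node has at most two children and is the top of at most one vertex. Let $<$ order $V(H)$ by the positions of the tops in a preorder traversal of $D$. The \emph{cluster} of a node $s$ is the set of vertices whose top is $s$ or a descendant of $s$. The cluster $U$ of $s$ is an interval of $<$, and $N(U)\subseteq\beta(s)$, so $|N(U)|\le w+1$.

\begin{lemma}\label{l-split}
Let $q\ge1$. Given at least $q$ pairwise disjoint non-empty intervals of $<$, there is a cluster that contains at least $q$ of them and meets at most $2q+2$ of them.
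\end{lemma}

\begin{proof}
Take a lowest node $s$ whose cluster $U$ contains at least $q$ of the intervals. The cluster of each child contains at most $q-1$ of them. Any other interval inside $U$ contains the vertex with top $s$ or meets the clusters of both children, and there are at most two such intervals. Finally, at most two intervals meet $U$ without being contained in it.
\end{proof}

\noindent
For distinct sets $A,B\subseteq V(H)$, their \emph{first difference} $d(A,B)$ is the least element of their symmetric difference. We write $A\prec B$ if $d(A,B)\in A$. Let $\mathbf M$ be the incidence matrix of the representation. Its rows are the sets $S_u$ in the order $\prec$, with ties broken arbitrarily, and its columns are the vertices of $H$ in the order $<$. As $\prec$ is lexicographic,
\begin{equation}\label{e-lex}
A\preceq A'\prec B'\preceq B\quad\text{implies}\quad d(A,B)\le d(A',B').
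\end{equation}
We set
\[
p=2^{w+1},\qquad M=4p+1,\qquad r=(2w+4)\,p\,M^5+1,\qquad k=r(2r+1).
\]

\begin{lemma}\label{l-key}
The matrix $\mathbf M$ has no $k$-division in which every zone has more than $p$ distinct rows.
\end{lemma}

\begin{proof}
Suppose that there is such a division, and let $C_1$ be its first column part. By Lemma~\ref{l-split}, some cluster $U$ contains at least $M$ column parts and meets at most $2M+2$. As $k\ge3M+2$, the set $V(H)\setminus U$ also contains at least $M$ column parts.

\begin{claim}\label{c-parts}
There are a set $Y\in\{U,V(H)\setminus U\}$ and $r$ row parts such that any two rows from different ones among these parts have a first difference, and it lies outside $Y$.
\end{claim}

\noindent
To prove the claim, group the row parts into $r$ blocks of $2r+1$ consecutive parts. Suppose first that in every block, the last $2r$ parts contain two rows whose first difference precedes $U$. Select the first part of each block. By~\eqref{e-lex}, the first difference of rows from two selected parts precedes $U$, so we can take $Y=U$.

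Otherwise there are $2r$ consecutive parts whose rows all agree on the vertices that precede $U$. Select every second one of them. Between any two selected parts lies a further part, and that part contains two rows that differ on $C_1$. By~\eqref{e-lex}, the first difference of rows from two selected parts is at most $\max C_1$. We have $\max C_1\le\max U$, because $U$ contains a column part. The first difference does not precede $U$ either, so it lies in the interval $U$. We can therefore take $Y=V(H)\setminus U$. This proves the claim.

\medskip
Let $Z=N(U)$. For either choice of $Y$, a connected set that avoids $Z$ is contained in $Y$ or disjoint from $Y$. The \emph{profile} of a row $A$ is $A\cap Z$, so there are at most $p$ profiles.

\begin{claim}\label{c-mono}
If $A\prec B$ are rows with the same profile from different selected parts, then $A\cap Y\subseteq B\cap Y$.
\end{claim}

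\noindent
Indeed, $A\setminus B$ is connected and avoids $Z$. It contains $d(A,B)$, which is outside $Y$ by Claim~\ref{c-parts}. Hence it is disjoint from $Y$, as claimed.

\medskip
Fix $M$ column parts contained in $Y$. Let $R$ be a selected row part, and let $C$ be one of the fixed column parts. Their zone has more than $p$ distinct rows, so two rows of $R$ with the same profile differ on $C$. We say that this profile \emph{moves} on $C$ in $R$. As $M=4p+1$, in each $R$ some profile moves on five of the fixed column parts. There are at most $pM^5$ choices for a profile and five column parts. By the choice of $r$, we find selected parts $R_1,\dots,R_{2w+5}$, in this order, a profile $\pi$ and five column parts such that $\pi$ moves on each of the five in every $R_i$.

Apply Lemma~\ref{l-split} with $q=1$ to these five column parts. It gives a cluster $U'$ that contains one of them, say $C$, and is disjoint from another, say $C'$. For each $i$, choose a row $A_i$ of $R_i$ with profile $\pi$, and put
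\[
\Delta_j=A_{2j+1}\setminus A_{2j-1}\qquad(1\le j\le w+2).
\]
There are rows $E,E'$ of $R_{2j}$ with profile $\pi$ and a vertex $x\in C$ with $x\in E\setminus E'$. By Claim~\ref{c-mono}, we have $x\in A_{2j+1}$ and $x\notin A_{2j-1}$. So $\Delta_j$ meets $C$, and in the same way it meets $C'$. As $\Delta_j$ is connected, it meets $N(U')$.

The set $\Delta_j$ also avoids $Z$ and meets $Y$, so it is contained in $Y$. By Claim~\ref{c-mono}, the sets $A_i\cap Y$ increase with $i$. Hence $\Delta_1,\dots,\Delta_{w+2}$ are pairwise disjoint. This contradicts $|N(U')|\le w+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-tww}]
Compute the tree decomposition by~\cite{Bodlaender}, and then the two orders. Let $I$ be the bipartite graph between $V(G)$ and $V(H)$ in which $u$ is adjacent to the vertices of $S_u$. Order $V(G)$ as the rows of $\mathbf M$, followed by $V(H)$ in the order $<$. Put $k'=2^k+1$, and suppose that the adjacency matrix of $I$ has a rank-$k'$ division.

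No zone is all-zero, and $V(G)$ and $V(H)$ are independent in $I$. So neither of these sets contains both a row part and a column part. At most one row part and at most one column part meet both sets. It follows that all row parts but at most one lie in one of the two sets, and all column parts but at most one lie in the other. After transposing if necessary, we obtain at least $2^k$ row parts and $2^k$ column parts in $\mathbf M$. A $0/1$-matrix with at least $k'$ distinct columns has more than $k$ distinct rows, so each of their zones has more than $p$ distinct rows. Merging and extending parts gives a $k$-division of $\mathbf M$ that contradicts Lemma~\ref{l-key}.

Hence Theorem~\ref{t-grid} yields a contraction sequence of $I$ whose width is bounded in terms of $w$. We finish by applying Theorem~\ref{t-trans} with $X=V(G)$.
\end{proof}

\section{The Proof of Theorem~\ref{t-mim}}\label{s-mim}

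Here the task is to choose, for each vertex of $G$, a position in the tree decomposition of the host. We rely on the fact that two sets with the same trace on a separator, and with incomparable traces on one side of it, agree everywhere else. Traces on separators are used in a similar way by Raman and Singh~\cite{RS}.

\begin{proof}[Proof of Theorem~\ref{t-mim}]
Let $(D,\beta)$ be a tree decomposition of $H$ of width at most $w$. We may assume that $D$ has at least one edge and maximum degree at most~$3$. For adjacent nodes $s,t$, let $D_{st}$ be the component of $D-st$ that contains $t$. Let $X_{st}$ be the set of vertices that occur in a bag of $D_{st}$ but not in $\beta(s)$. These vertices occur only in bags of $D_{st}$, and $N(X_{st})\subseteq\beta(s)$. We say that $u\in V(G)$ is \emph{drawn to} $D_{st}$ if there is a vertex $u'$ such that $S_u\setminus S_{u'}$ and $S_{u'}\setminus S_u$ are both non-empty subsets of $X_{st}$.

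Suppose that $u$ is drawn to two disjoint subtrees $D_{st}$ and $D_{s't'}$, with witnesses $u'$ and $u''$. No bag meets both $X_{st}$ and $X_{s't'}$, so these sets are disjoint and anticomplete. Moreover, $S_{u'}$ agrees with $S_u$ outside $X_{st}$, and $S_{u''}$ agrees with $S_u$ outside $X_{s't'}$. Therefore
\[
S_{u'}\setminus S_{u''}=(S_{u'}\setminus S_u)\cup(S_u\setminus S_{u''}).
\]
The right-hand side is the union of a non-empty subset of $X_{st}$ and a non-empty subset of $X_{s't'}$. It is disconnected, a contradiction. By the Helly property, we can thus choose a node $c(u)$ that lies in every subtree to which $u$ is drawn.

\begin{claim}\label{c-nest}
Let $c(u)\notin D_{st}$, and let $S_u\cap\beta(s)=S_{u'}\cap\beta(s)$. Then one of the traces of $S_u$ and $S_{u'}$ on $\beta(s)\cup X_{st}$ contains the other.
\end{claim}

\noindent
If not, then both $S_u\setminus S_{u'}$ and $S_{u'}\setminus S_u$ meet $X_{st}$. They are connected and avoid $\beta(s)$, so both are contained in $X_{st}$. Then $u$ is drawn to $D_{st}$, which contradicts $c(u)\notin D_{st}$. This proves the claim.

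\medskip
Attach each $u\in V(G)$ to $c(u)$ as a new leaf. Replace every node of degree more than~$3$ by a tree of maximum degree~$3$, and repeatedly delete leaves that are not vertices of $G$. This gives a branch decomposition of $G$, and all steps take polynomial time. For each of its cuts $(A,B)$ there is a node $s$ of $D$ with the following property: for every neighbour $t$ of $s$, the vertices $u$ with $c(u)\in D_{st}$ all lie on the same side of the cut.

Let $a_1b_1,\dots,a_\ell b_\ell$ be an induced matching of $G[A,B]$, with $a_i\in A$ and $b_i\in B$, and choose $x_i\in S_{a_i}\cap S_{b_i}$. Each $x_i$ lies in $\beta(s)\cup X_{st}$ for one of the at most three neighbours $t$ of $s$. Fix $t$, and consider the indices $i$ with $x_i\in\beta(s)\cup X_{st}$. By symmetry, we may assume that no $u\in A$ has $c(u)\in D_{st}$. Suppose that $S_{a_i}$ and $S_{a_j}$ have the same trace on $\beta(s)$ for two such indices $i\neq j$. By Claim~\ref{c-nest}, we have $x_i\in S_{a_j}$ or $x_j\in S_{a_i}$. Then $a_jb_i$ or $a_ib_j$ is an edge, a contradiction. So there are at most $2^{w+1}$ such indices, and $\ell\le3\cdot2^{w+1}$.
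\end{proof}

\section{A Treewidth Dichotomy}\label{s-dich}

It remains to show that hosts of unbounded treewidth give unbounded width.

\begin{proof}[Proof of Theorem~\ref{t-dich}]
If $\HH$ has bounded treewidth, then the other three statements follow from Theorems~\ref{t-tww} and~\ref{t-mim}, as bounded twin-width implies monadic dependence.

Suppose that $\HH$ has unbounded treewidth. Then every grid is a minor of some graph in $\HH$~\cite{GMV}. A non-crossing representation on a minor of $H$ gives one on $H$: replace each host vertex by its branch set. This preserves connectivity and commutes with intersections and differences. So $\NC(\HH)$ contains every graph with a non-crossing representation on a grid.

In the grid on $\{0,\dots,k\}^2$, consider for $1\le i,j\le k$ the sets
\[
S_{a_i}=\{(i,0)\},\qquad S_{c_j}=\{(0,j)\},\qquad S_{b_{i,j}}=\{0,\dots,i\}\times\{0,\dots,j\}.
\]
Each rectangle $S_{b_{i,j}}$ is $2$-connected, so it stays connected when one vertex is removed. The difference $S_{b_{i,j}}\setminus S_{b_{i',j'}}$ is a union of at most two rectangles, each containing $(i,j)$. Hence the family is non-crossing. Its intersection graph contains a transversal pair of order $k$. By Lemma~\ref{l-trans}, the class $\NC(\HH)$ is not monadically dependent, and so it has unbounded twin-width.

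Finally, every graph has a non-crossing representation on its own $1$-subdivision, in which each vertex is represented by its closed neighbourhood. The $1$-subdivision of a grid is a subgraph of a larger grid. So $\NC(\HH)$ contains all grids, and grids have unbounded mim-width~\cite{Vatshelle}.
\end{proof}

\section{Conclusions}\label{s-conclusion}

We confirmed Chaplick's conjecture by showing that the minimal forbidden induced subgraphs of the NC-tree-tree graphs are the holes and the graphs $F_1$, $F_2$ and $F_3$. The proof gave a polynomial-time recognition algorithm. We then showed that the treewidth of the hosts decides whether non-crossing graphs have bounded twin-width, and also whether they have bounded mim-width.

Several questions remain. Chaplick~\cite{Chaplick} also studied Hamiltonicity for non-crossing paths, and our width bounds do not extend those results to subtrees.

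\begin{open}
Is {\sc Hamiltonian Cycle} polynomial-time solvable on NC-tree-tree graphs?
\end{open}

\noindent
Theorems~\ref{t-tww} and~\ref{t-mim} need a representation in order to compute their decompositions, and Theorem~\ref{t-rec} supplies one only for trees.

\begin{open}
What is the complexity of recognizing $\NC(\HH)$ when $\HH$ is the class of cacti, or the class of graphs of treewidth at most~$2$?
\end{open}

\noindent
Finally, our extension of~\cite{BBKMP} concerns twin-width only. We do not know whether their stronger conclusion also extends.

\begin{open}
Do NC-tree-tree graphs have bounded proper mixed-thinness?
\end{open}

\end{document}
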